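\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HH}{\mathrm H}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\res}{\mathfrak r}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Boundary opers and the classification of 0-instantons}
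\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the self-dual $\SU(n)$ connections with a Nahm pole, or $0$-instantons, on every asymptotically hyperbolic 4-manifold whose conformal compactification is a Hermitian surface. For every $n$ and every type of pole, they correspond bijectively to \emph{boundary opers}. These are holomorphic bundles with a Griffiths transverse filtration along the boundary and a normalized metric on its graded bundle. In particular, the $\SU(2)$ $0$-instantons with nonzero pole on $\HH^4$ correspond to the maps $S^3\to\CP^1$ which satisfy the tangential Cauchy--Riemann equation at no point, modulo holomorphic maps from the ball to $\SL(2,\C)$. We then allow the oper to degenerate. Under a Szeg\H{o} condition it still determines an instanton, which generically has a knot singularity along a link in the boundary. Every link in $S^3$ arises in this way.
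\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Nahm pole boundary condition asks a gauge field to blow up along a hypersurface like the inverse of the distance, with a residue given by a representation of $\mathfrak{su}(2)$. It is central to Witten's proposal for the Jones polynomial \cite{Wi}, where it is imposed on the Kapustin--Witten equations together with a further singularity along a knot. Its local analysis is due to Mazzeo and Witten \cite{MW1,MW2}.

Usula \cite{Us} studied the same condition for the self-duality equation on an asymptotically hyperbolic 4-manifold, and called the solutions \emph{$0$-instantons}. The basic example is the Levi-Civita spin connection of a Poincar\'e--Einstein metric. He computed the expansion of an $\SU(2)$ $0$-instanton at infinity, and found that one trace-free symmetric tensor is formally free. He also reports from his thesis that the moduli space is an infinite-dimensional manifold, which he compares with the space of holomorphic functions on a disc. These results leave open the global question of what this manifold is. The free tensor does not answer it, since it is a Cauchy datum for an elliptic equation and cannot be prescribed at will.

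Two earlier theories suggest the form of an answer. For connections that are \emph{smooth} up to the boundary of a K\"ahler surface, Donaldson \cite{Do} proved that instantons correspond to holomorphic bundles with a Hermitian metric on the boundary. X.~Zhang \cite{Zh} removed the K\"ahler assumption. For Nahm poles, Gaiotto and Witten \cite{GW} predicted correspondences with Higgs bundles and opers after a reduction to $\Sigma\times\mathbb R_+$, with $\Sigma$ a Riemann surface. He and Mazzeo \cite{HM1,HM2} proved such correspondences for the extended Bogomolny equations. In this paper we prove one for $0$-instantons, in four dimensions and with no symmetry assumption.

\subsection*{Main results of the paper}

Let $(X,g)$ be an asymptotically hyperbolic 4-manifold with boundary $Y$. We call it \emph{Hermitian} if $X$ carries a complex structure which is compatible with the conformal class of $g$ and induces the opposite orientation. Examples are $\HH^4$, seen as the unit ball $B\subset\C^2$, and the suitably oriented conformally K\"ahler Poincar\'e--Einstein manifolds of \cite{LL}. Any compact Hermitian surface with boundary gives an example after a conformal change. No convexity of $Y$ is required.

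Let $W$ be a local generator of the $(0,1)$-vectors tangent to $Y$. A \emph{boundary oper} consists of a holomorphic $\SL(n,\C)$-bundle $(\E,D)$ on $X$, a smooth filtration $\F^\bullet$ of $\E|_Y$ with $D_W\F^j\subset\F^{j-2}$, and a metric on the graded bundle for which the grading and the map induced by $D_W$ form a unitary $\mathfrak{sl}_2$-triple (Definition \ref{def:oper}).

\begin{thm*}[Theorem \ref{thm:KH}]
On a Hermitian asymptotically hyperbolic 4-manifold, gauge classes of $\SU(n)$ $0$-instantons are in bijection with isomorphism classes of boundary opers of rank $n$. The $\mathfrak{sl}_2$-triple of the oper is the residue of the Nahm pole.
\end{thm*}

There is no stability condition, and every type of pole is allowed. The case of zero residue is the theorem of Donaldson and Zhang. On hyperbolic space the answer is explicit. Put $W=z_2\partial_{\bar z_1}-z_1\partial_{\bar z_2}$ on $S^3$, and let $\mathcal O(B,\SL(n,\C))$ be the group of holomorphic maps which are smooth up to the boundary.

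\begin{thm*}[Theorem \ref{thm:ball}, Corollary \ref{cor:connected}]
The moduli space of $\SU(n)$ $0$-instantons on $\HH^4$ with principal Nahm pole is in bijection with
\[
\bigl\{\varphi\in C^\infty(S^3,\CP^{n-1}):\ \varphi\wedge W\varphi\wedge\dots\wedge W^{n-1}\varphi\ \text{vanishes nowhere}\bigr\}\big/\mathcal O(B,\SL(n,\C)).
\]
For $n=2$, two such instantons can be joined by a path of instantons, modulo gauge, if and only if their residues are homotopic.
\end{thm*}

In rank two, the filtration is a line subbundle $L\subset\E|_Y$, and the oper condition says that $\beta=D_W:L\to\E/L$ has no zeros. For a generic $L$, the section $\beta$ vanishes transversally along a link. Our last result shows that these links are knot singularities, analogous to those of \cite{Wi,MW2}.

\begin{thm*}[Theorems \ref{thm:szego}, \ref{thm:knots}, \ref{thm:links}]
Let $\E$ have rank two, and let $L\subset\E|_Y$ be a line subbundle with $\log|\beta|\in L^1(Y)$. Then $(\E,L)$ determines a self-dual connection on the interior of $X$, which has a Nahm pole wherever $\beta\neq0$. If $\beta$ vanishes transversally along a link $K$, then:
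\begin{enumerate}
\item the curvature is bounded with respect to $g$;
\item at each point of $K$ there is a unique tangent connection, and it is invariant under dilations and under translations along $K$;
\item the Nahm pole does not extend across any point of $K$.
\end{enumerate}
A link $K\subset Y$ arises in this way if and only if $[K]=0$ in $H_1(Y;\mathbb Z_2)$.
\end{thm*}

Several ideas in the proofs have precedents. Reading a flag from the growth of parallel sections comes from \cite{GW,HM1,HM2}. Solving a problem at infinity by exhaustion, with a barrier for the distance to an approximate solution, follows the work of Li and Tam on harmonic maps \cite{LT}. The regularity argument is of the kind used for the singular Yamabe problem \cite{Ma,ACF}. The main difference from the reduced equations is that the normal operator $D_{\partial_x+iJ\partial_x}$ is of Cauchy--Riemann type, so it has no parallel transport. Its \emph{formal} solutions turn out to be enough: they extend the holomorphic bundle smoothly across the pole, even when the instanton has logarithmic terms. The resulting boundary data are flexible, which lets us apply convex integration.

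\subsection*{Future directions}

Our method needs a compatible complex structure, and it says nothing about asymptotically hyperbolic metrics that lack one. In the presence of knots we prove existence and uniqueness in rank two, but not a converse. A converse should involve line subbundles $L$ that are singular along the link. We do not construct the enumerative invariants proposed in \cite{Us}. Those would come from matching two moduli spaces along a hypersurface, and our results describe each of the two spaces when the corresponding side is Hermitian.

\section{Hermitian geometry near the conformal infinity}

\subsection{Conventions}

Throughout, $X$ is a compact connected oriented 4-manifold with interior $X^\circ$ and nonempty boundary $Y$, and $g$ is a smooth asymptotically hyperbolic metric. We fix a geodesic boundary defining function $x$. Thus $\bar g=x^2g$ is smooth on $X$, and $|dx|_{\bar g}=1$ on a collar $[0,x_0)\times Y$. Norms refer to $\bar g$ unless otherwise stated. We write $X_\varepsilon$ for the complement of $[0,\varepsilon)\times Y$, and $Y_\varepsilon$ for its boundary. Polyhomogeneity is understood as in \cite[Appendix]{Us}. The symbol $O(x^\infty)$ denotes a smooth function vanishing to infinite order on $Y$.

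We assume that $(X,g)$ is Hermitian. Precisely, we fix a $\bar g$-orthogonal almost complex structure $J$, smooth up to $Y$, with vanishing Nijenhuis tensor, and inducing the orientation opposite to that of $X$. In the collar, complete $\partial_x$ locally to an orthonormal frame $\partial_x,\ T=J\partial_x,\ U,\ JU$. With the outward normal first convention, $(T,U,JU)$ is a positive frame of $Y$. The fields
\[
V=\partial_x+iT,\qquad W=U+iJU
\]
span $T^{0,1}X$, and $W$ is unique up to a phase. Since $Vx=1$ and $Wx=0$, integrability gives $[V,W]=cW$ for a smooth function $c$.

A \emph{holomorphic bundle} $(\E,D)$ will mean a smooth complex vector bundle on $X$ with a Dolbeault operator $D$, smooth up to $Y$, such that $D^2=0$, together with a holomorphic trivialization of $\det\E$. All metrics and frames have determinant one. If $D=\bar\partial+a$ in a frame, then $D^2=0$ reads
\begin{equation}\label{eq:int}
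Va_W-Wa_V+[a_V,a_W]=c\,a_W .
\end{equation}
For a metric $H$ on $\E|_{X^\circ}$, with Chern curvature $F_H$, put $\Theta(H)=2i\Lambda F_H$. We call $H$ \emph{Hermitian--Yang--Mills} (HYM) if $\Theta(H)=0$. By our choice of orientation, the self-dual $\SU(n)$ connections on $X^\circ$ are exactly the Chern connections of HYM metrics. If $D=\bar\partial+\alpha$ in an $H$-unitary frame, then
\begin{equation}\label{eq:Theta}
\Theta(H)=\sum_{\xi\in\{V,W\}}\bigl(\bar\xi\alpha_\xi+\xi\alpha_\xi^*+[\alpha_\xi,\alpha_\xi^*]\bigr)+O(|\alpha|).
\end{equation}

The scalar operator $P=2i\Lambda\partial\bar\partial$ is the $\bar g$-Laplacian (with sign $\sum\partial_i^2$) plus a smooth real vector field. We measure the pointwise distance between two metrics by
\[
d(H,H')=\sup_{v\ne0}\Bigl|\log\frac{|v|_H^2}{|v|_{H'}^2}\Bigr|.
\]
The general facts about HYM metrics that we need are collected in the Appendix.

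\subsection{The Nahm pole boundary condition}

\begin{defn}
Let $E\to X$ be an $\SU(n)$-bundle. A connection $A$ on $E|_{X^\circ}$ has a \emph{Nahm pole} if, in smooth frames near $Y$, it is polyhomogeneous and
\[
A=d+x^{-1}\res+O(x^{\delta-1})\qquad\text{for some }\delta>0,
\]
where the \emph{residue} $\res$ is a smooth $\mathfrak{su}(E)$-valued 1-form on $Y$ and each $\res_p:(T_pY,\times)\to\mathfrak{su}(E_p)$ is a homomorphism of Lie algebras. The pole is \emph{principal} if these representations are irreducible. A \emph{$0$-instanton} is a self-dual connection with a Nahm pole.
\end{defn}

For $n=2$ and a principal pole, this is the definition of \cite{Us}. Put $h=-2i\res(T)$ and $f=\res(W)$. The homomorphism condition is equivalent to
\begin{equation}\label{eq:triple}
[h,f]=-2f,\qquad [f^*,f]=h,
\end{equation}
and the $(0,1)$-part of $A$ is
\begin{equation}\label{eq:pole}
D_V=V-\frac h{2x}+O(x^{\delta-1}),\qquad D_W=W+\frac fx+O(x^{\delta-1}).
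\end{equation}
Representations of $\mathfrak{su}(2)$ are rigid. Hence near each point of $Y$ there is a smooth unitary frame in which $f$ is constant and $h=\diag(h_1,\dots,h_n)$, with integers $h_1\ge\dots\ge h_n$. We say that the $(i,j)$ entry of a matrix has \emph{weight} $h_i-h_j$. The conjugation $m\mapsto x^{h/2}mx^{-h/2}$ multiplies entries of weight $w$ by $x^{w/2}$.

Two $0$-instantons are \emph{gauge equivalent} if they are isomorphic over $X^\circ$. By \cite[\S5.1]{Us}, each of them has polyhomogeneous unitary frames which are parallel along $\partial_x$ and have smooth boundary values. In these frames an isomorphism is independent of $x$. So it is automatically polyhomogeneous, with a smooth boundary value that intertwines the residues.

\subsection{Formal solutions in the normal direction}

\begin{lem}\label{lem:formal}
The following hold near a point of $Y$.
\begin{enumerate}
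\item Every smooth section of $\E|_Y$ has a smooth extension $e$ with $D_Ve=O(x^\infty)$.
\item If $m$ is a polyhomogeneous function and $Vm=cm+O(x^\infty)$ for some smooth function $c$, then $m$ is smooth up to $Y$. If also $m|_Y=0$, then $m=O(x^\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $V=\partial_x+iT$ with $T$ tangential, these equations determine each Taylor coefficient in $x$ from the previous ones. With Borel's lemma, this proves (1) and the last claim of (2).

Suppose that the expansion of $m$ has a nonzero term $m_{\gamma,l}x^\gamma(\log x)^l$ with $(\gamma,l)\notin\mathbb N\times\{0\}$. Choose one with $\Re\gamma$ minimal, and then with $l$ maximal. The coefficient of $x^{\gamma-1}(\log x)^l$ in the equation is $\gamma m_{\gamma,l}$. Hence $\gamma=0$, and so $l\ge1$. The coefficient of $x^{-1}(\log x)^{l-1}$ is then $l\,m_{0,l}$, which is a contradiction.
\end{proof}

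\section{Boundary opers}

\subsection{Definition and examples}

Let $\F^\bullet$ be a finite decreasing filtration of $\E|_Y$ by smooth subbundles, indexed by $\mathbb Z$, and suppose that $D_W$ maps sections of $\F^j$ to sections of $\F^{j-2}$. On $\Gr=\bigoplus_j\F^j/\F^{j+1}$, let $h$ be multiplication by $j$ on the $j$-th summand. The operator $D_W$ induces an endomorphism $\beta$ of $\Gr$ with $[h,\beta]=-2\beta$. It depends on $W$ only through a phase.

\begin{defn}\label{def:oper}
A \emph{boundary oper} is a quadruple $(\E,D,\F^\bullet,\kappa)$, where $(\E,D,\F^\bullet)$ is as above and $\kappa$ is a metric on $\Gr$ for which the summands are orthogonal and $[\beta^*,\beta]=h$.
\end{defn}

\begin{example}\label{ex:principal}
If $h=0$, a boundary oper is a holomorphic bundle with a metric on $\E|_Y$. If $h=\diag(n-1,n-3,\dots,1-n)$, the filtration is a full flag $L_1\subset\dots\subset L_n$ with $D_WL_i\subset L_{i+1}$. The condition on $\kappa$ says that $\beta:L_i/L_{i-1}\to L_{i+1}/L_i$ has norm $\sqrt{i(n-i)}$. So $\kappa$ exists if and only if these $n-1$ maps have no zeros, and then it is unique. This is the usual definition of an oper, with the tangential Cauchy--Riemann operator in place of a flat connection.
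\end{example}

\subsection{Good frames and adapted metrics}

Fix a boundary oper. A smooth frame $e_1,\dots,e_n$ of $\E$ near a point of $Y$ is \emph{good} if $D_Ve_i=O(x^\infty)$ and, along $Y$, we have $e_i\in\F^{h_i}$ and the classes of the $e_i$ form a $\kappa$-orthonormal frame of $\Gr$. Here $h_1\ge\dots\ge h_n$ are the eigenvalues of $h$. Good frames exist by Lemma \ref{lem:formal}(1). The determinant of the extended frame is $1+O(x^\infty)$, so it can be normalized.

In a good frame $a_V=O(x^\infty)$, so \eqref{eq:int} gives $Va_W=ca_W+O(x^\infty)$. By Lemma \ref{lem:formal}(2), the entries of $a_W$ of weight less than $-2$ are $O(x^\infty)$. The part of weight $-2$ equals $\beta$ on $Y$. Similarly, the transition matrix $m$ between two good frames satisfies $Vm=O(x^\infty)$, so its entries of negative weight are $O(x^\infty)$. Therefore
\begin{equation}\label{eq:transition}
x^{h/2}mx^{-h/2}=m_0+O(x^{1/2}),\qquad m_0\ \text{unitary and of weight }0.
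\end{equation}
This shows that the next definition does not depend on the frame.

\begin{defn}
A metric $H$ on $\E|_{X^\circ}$ is \emph{adapted} if its matrix in good frames satisfies $x^{-h/2}Hx^{-h/2}\to1$, locally uniformly, as $x\to0$.
\end{defn}

The distance between two adapted metrics tends to zero at $Y$.

\subsection{The model metric}\label{sec:model}

Choose a smooth metric $k$ on $\E$ which induces $\kappa$ on $\Gr$. Good frames extend the filtration locally into the collar, and these extensions agree to infinite order along $Y$. We patch them with a partition of unity, by averaging their $k$-self-adjoint grading operators and taking spectral subbundles. Splitting the resulting filtration $k$-orthogonally extends $h$ to a smooth self-adjoint endomorphism of $\E$ near $Y$.

Let $\gamma$ be a positive self-adjoint endomorphism of $\E|_{X^\circ}$, of determinant one, which equals $x^{h/2}$ near $Y$. The \emph{model metric} is $H_0=k(\gamma\,\cdot,\gamma\,\cdot)$. The isometry $\gamma$ carries its Chern connection to the Chern connection $A_0$ of $(\gamma D\gamma^{-1},k)$.

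\begin{lem}\label{lem:model}
The metric $H_0$ is adapted, and $|\Theta(H_0)|\le Cx^{-3/2}$. The connection $A_0$ has a Nahm pole with residue $(h,f)=(h,\beta)$, and $xA_0$ is a smooth function of $x^{1/2}$ and $y\in Y$.
\end{lem}

\begin{proof}
Take a $k$-unitary frame in which $h$ is diagonal. It differs from a good frame by a matrix satisfying \eqref{eq:transition}, so $H_0$ is adapted. In this frame, modulo $O(x^\infty)$, the matrix $a_V$ has weights $\ge0$ and $a_W$ has weights $\ge-2$. The matrices of $\gamma D\gamma^{-1}$ are
\begin{align*}
\alpha_V&=-\frac h{2x}+x^{h/2}a_Vx^{-h/2}=-\frac h{2x}+O(1),\\
\alpha_W&=x^{h/2}a_Wx^{-h/2}=\frac\beta x+O(x^{-1/2}).
\end{align*}
Both are smooth in $(x^{1/2},y)$ after multiplication by $x$. The claims on $A_0$ follow from \eqref{eq:triple} and \eqref{eq:pole}. Finally, \eqref{eq:Theta} gives $\Theta(H_0)=x^{-2}(h+[\beta,\beta^*])+O(x^{-3/2})$, and the leading term is zero.
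\end{proof}

\section{The Hermitian--Yang--Mills metric of a boundary oper}

\subsection{Existence and uniqueness}

Near $Y$ we have $Px^{1/2}=-\frac14x^{-3/2}+O(x^{-1/2})$. Adding to $8x^{1/2}$ a large multiple of the solution of $P\phi=-1$, $\phi|_Y=0$, we get a function $u_0$ with
\begin{equation}\label{eq:u0}
Pu_0\le-x^{-3/2},\qquad 0\le u_0\le Cx^{1/2}.
\end{equation}

\begin{prop}\label{prop:exist}
Every boundary oper has a unique adapted HYM metric $H$. It satisfies $d(H,H_0)\le Cx^{1/2}$.
\end{prop}

\begin{proof}
For existence, apply Proposition \ref{prop:exhaust} with a multiple of $u_0$, using Lemma \ref{lem:model}. If $H$ and $H'$ are two adapted HYM metrics, Lemma \ref{lem:compare} bounds $d(H,H')$ on $X_\varepsilon$ by its maximum on $Y_\varepsilon$. This maximum tends to zero with $\varepsilon$.
\end{proof}

\subsection{Polyhomogeneity}

Write $H=k(e^s\gamma\,\cdot,\gamma\,\cdot)$, with $s$ self-adjoint and trace-free. The isometry $e^{s/2}\gamma$ carries the Chern connection of $H$ to a unitary connection $A$ on $(\E,k)$. We state the next result locally, because we will also use it in \S\ref{sec:knots}.

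\begin{prop}\label{prop:phg}
Suppose that $(\F^\bullet,\kappa)$ and $H_0$ are defined only near an open set $\mathcal U\subset Y$. Let $H$ be HYM, with $d(H,H_0)=O(x^{1/2})$ locally near $\mathcal U$. Then $s$ is polyhomogeneous near $\mathcal U$, with an expansion in terms $x^{j/2}(\log x)^l$, $j\geq1$. In particular, $A$ has a Nahm pole over $\mathcal U$ with residue $(h,\beta)$.
\end{prop}

\begin{proof}
We use coordinates $(x,y)$, and a $k$-unitary frame in which $h$ and $\beta$ are constant. Write $x\partial$ for any of the fields $x\partial_x$, $x\partial_{y_i}$. Let $\mathcal A_m$ be the space of functions $v$ such that $(x\partial)^I\partial_y^Nv=O(x^{1/4})$, locally uniformly, for all multi-indices $I$ and all $N$ with $|N|\le m$.

\smallskip\noindent\emph{Step 1: the equation.}
Apply Lemma \ref{lem:interior} on balls of radius $x/2$, rescaled to unit size. It shows that all $(x\partial)^Is$ are bounded. Interpolating with $s=O(x^{1/2})$ gives $s\in\mathcal A_0$.

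The $(0,1)$-part of $A$ is obtained from that of $A_0$ by conjugation with $e^{s/2}$. So the equation $x^2\cdot2i\Lambda F_A=0$ has the form
\begin{equation}\label{eq:s}
\mathcal Ls=\Phi+Q(s,x\partial s,x^2\partial^2s),\qquad
\mathcal L=x^2\,i\Lambda(\partial_{A_0}\bar\partial_{A_0}-\bar\partial_{A_0}\partial_{A_0}).
\end{equation}
Here $\Phi=O(x^{1/2})$ by Lemma \ref{lem:model}. Both $\Phi$ and $Q$ are smooth in $(x^{1/2},y)$, and $Q$ is smooth and vanishes to second order in the displayed arguments. The operator $x^{-2}\mathcal L$ is obtained from $P$ by replacing derivatives with $A_0$-covariant derivatives.

Kato's inequality gives $P|v|\ge-x^{-2}|\mathcal Lv|$ where $v\ne0$. Also $Px^{1/4}\le-\frac18x^{-7/4}$ for small $x$. Let $\|\cdot\|_{j}$ be the supremum, over the rescaled balls above, of $x^{-1/4}$ times the $C^{j,1/2}$ norm. The maximum principle, followed by Schauder estimates on these balls, gives
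\begin{equation}\label{eq:apriori}
\|v\|_2\le C\|\mathcal Lv\|_0
\end{equation}
for every $v\in\mathcal A_0$ supported in a small half-ball centered on $\mathcal U$. The constant does not grow as the half-ball shrinks.

\smallskip\noindent\emph{Step 2: tangential derivatives.}
Suppose that $s\in\mathcal A_m$. Let $w=\partial_y^Ns$ with $|N|=m$, and let $v_\tau$ be a difference quotient of $w$ with step $\tau$ in a $y$ direction. Then
\begin{equation}\label{eq:quotient}
(\mathcal L+R_\tau)v_\tau\quad\text{is bounded in }\mathcal A_0\text{ uniformly in }\tau,
\end{equation}
where $R_\tau$ is a second order operator in $x\partial$ with coefficients bounded in $\mathcal A_0$. For $m=0$, this is the mean value theorem applied to \eqref{eq:s}. For $m\ge1$, differentiating \eqref{eq:s} gives an equation $(\mathcal L+R)w=F$. The coefficients of $R$ lie in $\mathcal A_m$. The right side involves at most $m-1$ tangential derivatives of $(s,x\partial s,x^2\partial^2s)$, so it lies in $\mathcal A_1$. Taking a difference quotient gives \eqref{eq:quotient}.

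For each $\tau\neq0$ we have $v_\tau\in\mathcal A_0$. Moreover $xv_\tau$ is bounded in $\mathcal A_0$, because $x\partial_yw\in\mathcal A_0$. Let $\chi$ be a smooth cutoff. The commutator $[\mathcal L+R_\tau,\chi]$ is $x$ times a first order operator in $x\partial$ with bounded coefficients. Hence $(\mathcal L+R_\tau)(\chi v_\tau)$ is bounded in $\mathcal A_0$. If the support of $\chi$ is small, the term $R_\tau$ can be absorbed in \eqref{eq:apriori}, and so $\|\chi v_\tau\|_2\le C$. Schauder estimates then bound $\chi v_\tau$ in $\mathcal A_0$. Letting $\tau\to0$ gives $s\in\mathcal A_{m+1}$. By induction, $s$ is conormal and $O(x^{1/4})$.

\smallskip\noindent\emph{Step 3: the expansion.}
Let $\res_1,\res_2,\res_3$ be the constant matrices $\res(T),\res(U),\res(JU)$. Then
\[
\mathcal L=\mathcal I+x^{1/2}\mathcal L',\qquad \mathcal I=x^2\partial_x^2+\sum_{i=1}^3(\ad\res_i)^2,
\]
where $\mathcal L'$ is an operator in $x\partial_x$ and $\partial_y$ with coefficients smooth in $(x^{1/2},y)$. On the summand of spin $\lambda\in\frac12\mathbb N$, the operator $\mathcal I$ is $x^2\partial_x^2-\lambda(\lambda+1)$. Its kernel is spanned by $x^{-\lambda}$ and $x^{\lambda+1}$.

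Suppose that $s$ is a finite sum of terms $s_{j,l}(y)x^{j/2}(\log x)^l$, with $j\ge1$ and $s_{j,l}$ smooth, plus a conormal $O(x^\nu)$ remainder with $\nu\ge\frac14$. By \eqref{eq:s} and Taylor's theorem, $\mathcal Is$ has the same form with remainder $O(x^{\nu+1/4})$. We integrate this ordinary differential equation by variation of constants. The solution $x^{-\lambda}$ does not occur, because $s\to0$. The coefficient of $x^{\lambda+1}$ is smooth in $y$, because the estimates hold for all $y$-derivatives. So $s$ has the stated form with remainder $O(x^{\nu+1/5})$. Starting from the empty sum and iterating gives the expansion.
\end{proof}

\section{The correspondence}

\subsection{The boundary oper of a $0$-instanton}

Let $A$ be a $0$-instanton on $E$, and let $D$ be its $(0,1)$-part. We regard frames as matrices whose columns are sections. A polyhomogeneous frame $G$ of $E$ near a point of $Y$ is \emph{admissible} if
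\[
D_VG=O(x^\infty)\qquad\text{and}\qquad G=\Gamma x^{h/2},
\]
where $\Gamma$ tends, as $x\to0$, to a smooth unitary frame of $E|_Y$ in which $-2i\res(T)$ is the diagonal matrix $h$.

\begin{lem}\label{lem:admissible}
Admissible frames exist near every point of $Y$, and they have the following properties.
\begin{enumerate}
\item In an admissible frame, $a_V=O(x^\infty)$ and $a_W$ is smooth up to $Y$. On $Y$, the matrix $a_W$ has weights $\ge-2$, and its part of weight $-2$ is $f$.
\item The transition matrix between two admissible frames is smooth up to $Y$. On $Y$ it has weights $\ge0$, and its part of weight $0$ is unitary.
\end{enumerate}
\end{lem}

\begin{proof}
Work in a smooth unitary frame in which $h$ is diagonal. By \eqref{eq:pole}, the equation for $\Gamma$ is
\[
\bigl(x\partial_x-\tfrac12\ad h\bigr)\Gamma+R\Gamma=O(x^\infty).
\]
Here $R$ is the sum of $ixT$ and a polyhomogeneous matrix of positive order, so it raises orders of vanishing by a fixed positive amount. For each $\mu\in\C$, the operator $x\partial_x-\frac12\ad h$ is surjective on the space of matrices $x^\mu p(y,\log x)$ with $p$ polynomial in $\log x$. We can therefore solve term by term, starting from $\Gamma=1$ and adding only terms of positive order, and then sum the series asymptotically. Since $V\det G=O(x^\infty)$, Lemma \ref{lem:formal}(2) gives $\det G=1+O(x^\infty)$, and we normalize it.

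(1) The matrix $a_W=G^{-1}D_WG$ is polyhomogeneous, and $a_V=O(x^\infty)$. By \eqref{eq:int} and Lemma \ref{lem:formal}(2), $a_W$ is smooth. Since $Wx=0$, equation \eqref{eq:pole} gives
\[
a_W=x^{-h/2}\bigl(\Gamma^{-1}D_W\Gamma\bigr)x^{h/2}=x^{-1}x^{-h/2}\bigl(f+o(1)\bigr)x^{h/2}.
\]
So its part of weight $-2$ tends to $f$, and its parts of lower weight tend to zero.

(2) The transition matrix $m=G^{-1}G'$ is polyhomogeneous and satisfies $Vm=O(x^\infty)$, so it is smooth. Also $m=x^{-h/2}\Gamma^{-1}\Gamma'x^{h/2}$, where $\Gamma^{-1}\Gamma'$ tends to a unitary matrix of weight $0$. The claim follows.
\end{proof}

We extend $E|_{X^\circ}$ to a new smooth bundle $\E\to X$ by declaring the admissible frames to be smooth frames. Let $\F^j\subset\E|_Y$ be spanned by the columns $G_i$ with $h_i\ge j$, and let $\kappa$ be the metric for which the classes of the columns are orthonormal. By Lemma \ref{lem:admissible} and \eqref{eq:triple}, these definitions are consistent and give a boundary oper $\op(A)$, with $\beta=f$. Admissible frames are good frames of $\op(A)$. The metric of $E$ has matrix $x^{h/2}\Gamma^*\Gamma x^{h/2}$ in such a frame, so it is adapted.

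\begin{thm}\label{thm:KH}
The map $A\mapsto\op(A)$ induces a bijection from gauge classes of $\SU(n)$ $0$-instantons on $(X,g)$ to isomorphism classes of boundary opers of rank $n$. It identifies the residue $(h,f)$ with $(h,\beta)$.
\end{thm}

\begin{proof}
A gauge equivalence is polyhomogeneous with a smooth unitary boundary value. It therefore preserves admissibility, and the map is well defined.

Suppose that $\op(A)\cong\op(A')$. The two unitary structures give two adapted HYM metrics on one oper. They coincide by Proposition \ref{prop:exist}. So the isomorphism is unitary over $X^\circ$, and it intertwines the Chern connections $A$ and $A'$. This proves injectivity.

Given a boundary oper, Propositions \ref{prop:exist} and \ref{prop:phg} produce a $0$-instanton $A$ on $(\E,k)$, and $e^{s/2}\gamma$ intertwines $D$ with the $(0,1)$-part of $A$. Consider a good frame, with matrix $m$ relative to a $k$-unitary frame in which $h$ is diagonal. Its image is $G=e^{s/2}x^{h/2}m$. This frame is polyhomogeneous and is annihilated to infinite order by the $V$-derivative of $A$. By \eqref{eq:transition}, $Gx^{-h/2}\to m_0$. So $G$ is admissible, and $e^{s/2}\gamma$ is an isomorphism from the given oper to $\op(A)$.
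\end{proof}

\begin{rem}
In \cite{Us} one fixes a principal residue $\res$ and divides by gauge transformations equal to the identity on $Y$. If $Y$ is connected, the stabilizer of $\res$ consists of central constants. The resulting space $\mathcal M_\res$ is then the part of our moduli space on which the residue is equivalent to $\res$.
\end{rem}

\subsection{Hyperbolic space}

Let $X=B$ be the closed unit ball of $\C^2$ with the hyperbolic metric. The field $z_2\partial_{\bar z_1}-z_1\partial_{\bar z_2}$ is a nonzero multiple of $W$ on $S^3$, and we use the same letter for it. For $\varphi:S^3\to\CP^{n-1}$, the vanishing of $\varphi\wedge W\varphi\wedge\dots\wedge W^{n-1}\varphi$ at a point does not depend on the choice of a lift to $\C^n\setminus0$.

\begin{thm}\label{thm:ball}
Gauge classes of $\SU(n)$ $0$-instantons on $\HH^4$ with principal Nahm pole are in bijection with the orbits of $\mathcal O(B,\SL(n,\C))$ on the set of smooth maps $\varphi:S^3\to\CP^{n-1}$ for which $\varphi\wedge W\varphi\wedge\dots\wedge W^{n-1}\varphi$ vanishes nowhere.
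\end{thm}

\begin{proof}
Every integrable Dolbeault operator on $B$ which is smooth up to the boundary has a global holomorphic frame which is smooth up to the boundary. This is \cite[Appendix A]{Do}; see \cite{Te} for the statement with our definition of integrability. So we may take $\E=B\times\C^n$, whose automorphism group is $\mathcal O(B,\SL(n,\C))$.

Let $\varphi=L_1$. By Example \ref{ex:principal}, the oper condition says exactly that $\varphi,W\varphi,\dots,W^{i-1}\varphi$ form a basis of $L_i$ for each $i$. It also determines $\kappa$. Now apply Theorem \ref{thm:KH}.
\end{proof}

\begin{example}
For $\varphi=[\bar z_1:\bar z_2]$ we have $\varphi\wedge W\varphi=-1$. Let $\pi$ be the orthogonal projection onto $\C\bar z$. A direct computation shows that the adapted HYM metric is
\[
H=(1-|z|^2)\,\pi+(1-|z|^2)^{-1}(1-\pi),
\]
which is smooth at the origin. Its Chern connection is the Levi-Civita spin connection of $\HH^4$.
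\end{example}

\section{Knot singularities}\label{sec:knots}

In this section $n=2$ and $h=\diag(1,-1)$. We fix a holomorphic bundle $\E$ and an arbitrary smooth line subbundle $L\subset\E|_Y$. Let $\Lambda_b^{0,1}$ be the dual of the line bundle spanned by $W$. Then $\beta=D_W:L\to\E/L$ is a section of $\Lambda^{0,1}_b\otimes L^{-2}$. Let $Z$ be its zero set. Over $Y\setminus Z$, the pair $(\E,L)$ is a boundary oper.

\subsection{Degenerate opers}

Choose any smooth metric $k$ on $\E$. As in \S\ref{sec:model}, extend $L$ to the collar so that $D_V$ preserves it to infinite order. In a $k$-unitary frame whose first vector spans $L$, let $b$ be the lower left entry of $a_W$, so that $b|_Y=\beta$. Near $Y$ put
\[
\rho=(|b|^2+x^2)^{1/2},\qquad H_0=x\rho\,k|_L\ \oplus\ (x\rho)^{-1}k|_{L^\perp}.
\]
Extend $\rho>0$ and $H_0$ arbitrarily to $X^\circ$. Since $b$ is Lipschitz, $\rho$ is comparable to $|\beta(y)|+x$ near $Y$.

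Near $Y\setminus Z$, the metric $H_0$ is a model metric in the sense of \S\ref{sec:model}, for the smooth metric $\rho k|_L\oplus\rho^{-1}k|_{L^\perp}$. Two choices of $H_0$ are at bounded distance, because the functions $\rho$ are comparable and the frames differ by a smooth matrix that is upper triangular modulo $O(x^\infty)$. Their distance tends to zero at each point of $Y\setminus Z$.

\begin{lem}\label{lem:degenerate}
We have $|\Theta(H_0)|\le C/(x\rho)$. In the corresponding $H_0$-unitary frame, $|\nabla^j\alpha|\le C_jx^{-1-j}$ for all $j$.
\end{lem}

\begin{proof}
The function $\rho$ is the length of the smooth vector $(b,x)$. Hence $|\nabla^j\rho|\le C_j\rho^{1-j}$, and $\rho\ge x$. Let $E_{21}$ be the lower left elementary matrix. In the $H_0$-unitary frame,
\[
\alpha_V=-\frac h{2x}+\alpha_V',\qquad \alpha_W=\frac b{x\rho}E_{21}+\alpha'_W .
\]
The terms $\alpha'$ consist of $-\frac12h\,\bar\partial\log\rho$, smooth diagonal terms, $x\rho$ times a smooth upper right entry, and $O(x^\infty)$ terms. This gives the bounds on $\nabla^j\alpha$. It also gives $\alpha'=O(\rho^{-1})$ and $\nabla\alpha'=O(\rho^{-2})$. Since $Wx=0$, the derivative $\bar W(b/x\rho)$ is $O(1/x\rho)$. So \eqref{eq:Theta} yields
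\[
\Theta(H_0)=\frac h{x^2}-\frac{|b|^2}{x^2\rho^2}\,h+O\Bigl(\frac1{x\rho}\Bigr)=\frac h{\rho^2}+O\Bigl(\frac1{x\rho}\Bigr)=O\Bigl(\frac1{x\rho}\Bigr).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:szego}
Suppose that $\log|\beta|\in L^1(Y)$. Then there is a unique HYM metric $H$ on $\E|_{X^\circ}$ such that
\begin{equation}\label{eq:trace}
\lim_{\varepsilon\to0}\int_{Y_\varepsilon}d(H,H_0)=0 .
\end{equation}
It does not depend on the choices in $H_0$. Its Chern connection is self-dual and has a principal Nahm pole over $Y\setminus Z$.
\end{thm}

\begin{proof}
Let $\mu=C/(x\rho)$ be the bound of Lemma \ref{lem:degenerate}. Integrating first in $x$, we find
\[
\int_Xx\mu\le C'\Bigl(1+\int_Y\bigl|\log|\beta|\bigr|\Bigr)<\infty .
\]
By \eqref{eq:green}, the Green potential $u=\int\mathcal G(\cdot,q)\mu(q)\,dq$ is therefore finite, and it solves $Pu=-\mu$. Proposition \ref{prop:exhaust} gives a HYM metric with $d(H,H_0)\le u$. By \eqref{eq:greenint} and dominated convergence,
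\[
\int_{Y_\varepsilon}u\le C\int_X\min(\varepsilon,x)\,\mu\longrightarrow0 .
\]
This proves \eqref{eq:trace}.

Let $H'$ be another solution. By Lemma \ref{lem:compare}, $d(H,H')$ is bounded on $X_\varepsilon$ by the $P$-harmonic function with the same boundary values. At a fixed interior point, the Poisson kernel of $X_\varepsilon$ is bounded uniformly in $\varepsilon$. So at that point $d(H,H')\le C\int_{Y_\varepsilon}d(H,H')$, which tends to zero. Since $Z$ has measure zero, dominated convergence shows that \eqref{eq:trace} does not depend on the choice of $H_0$.

Finally, fix $p\in Y\setminus Z$. On a small neighborhood of $p$ we have $\mu\le Cx^{-3/2}$, so the potential of this part of $\mu$ is at most $Cu_0$. By \eqref{eq:green}, the potential of the remaining part is $O(x)$ near $p$. Thus $d(H,H_0)=O(x^{1/2})$ near $p$, and Proposition \ref{prop:phg} applies.
\end{proof}

\begin{rem}
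The logarithm of the modulus of a nonzero real-analytic function is locally integrable. For real-analytic data, the theorem therefore applies as soon as $\beta$ is not identically zero on any component of $Y$.
\end{rem}

\subsection{Tangent connections along a link}

Suppose now that $\beta$ vanishes transversally, so that $K=Z$ is a link. Near $K$ put $r=(x^2+\mathrm{dist}_Y(y,K)^2)^{1/2}$, and extend $r$ as a positive function on $X\setminus K$. Then $\rho$ is comparable to $r$, and $\log|\beta|$ is integrable.

\begin{thm}\label{thm:knots}
The metric $H$ of Theorem \ref{thm:szego} and its Chern connection $A$ have the following properties.
\begin{enumerate}
\item We have $d(H,H_0)\le C(x/r)^{1/2}$ and $|F_A|_g\le C$.
\item For $p\in K$, the dilations of $A$ about $p$ converge modulo gauge, smoothly on compact sets, to a self-dual connection $A_p$ on the open half-space in $T_pX$. This connection has a Nahm pole off the line $T_pK$. It is invariant under dilations and under translations along $T_pK$. It depends only on $d\beta_p$, up to a complex factor.
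\item On no neighborhood of a point of $K$ is $A$ gauge equivalent, over the interior, to a connection with a Nahm pole.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\sigma=x/r$. For a straight line in the boundary of a flat half-space,
\[
\Delta\sigma^{1/2}=-r^{-2}\bigl(\tfrac14\sigma^{-3/2}(1-\sigma^2)+\sigma^{1/2}\bigr)\le-\tfrac14r^{-2}\sigma^{-3/2}.
\]
In Fermi coordinates along $K$, replacing $\Delta$ by $P$ changes the left side by $O(r^{-1}\sigma^{-3/2})$. Hence $P\sigma^{1/2}\le-\frac18r^{-2}\sigma^{-3/2}\le-1/(8xr)$ near $K$. Cut off $\sigma^{1/2}$ and add a large multiple of $u_0$. After multiplying by a constant, we obtain a function $0\le u\le C\sigma^{1/2}$ with $Pu\le-|\Theta(H_0)|$.

Proposition \ref{prop:exhaust} gives a solution with $d\le u$. It satisfies \eqref{eq:trace}, so it equals $H$. The curvature bound follows from Lemmas \ref{lem:degenerate} and \ref{lem:interior}, applied on balls of radius $x/2$.

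(2) Take coordinates $(x,y)$ centered at $p$. Take a frame $e_1,e_2$ which is $k$-unitary at $p$, with $D_Ve_i=O(x^\infty)$ and $e_1|_Y\in L$. The lower left entry of $a_W$ is $\ell+O(x^2+|y|^2)$, where $\ell$ is linear. By \eqref{eq:int} we have $V_p\ell=0$, so $\ell$ is determined by its restriction $d\beta_p$ to $T_pY$.

Pull back by $(x,y)\mapsto(\lambda x,\lambda y)$ and use the frame $\lambda^{-1}e_1,\lambda e_2$. As $\lambda\to0$, the complex structure and $\lambda^{-2}\bar g$ become constant. The operator $D$ and the metric $H_0$ converge smoothly on compact subsets of the open half-space to
\[
D^\infty_V=V,\qquad D^\infty_W=W+\ell E_{21},\qquad H_0^\infty=\diag(t,t^{-1}),\quad t=x(|\ell|^2+x^2)^{1/2}.
\]
By (1) and Lemma \ref{lem:interior}, every sequence of dilations of $H$ has a convergent subsequence. The limit $H^\infty$ is HYM for $D^\infty$, and $d(H^\infty,H_0^\infty)\le C(x/r)^{1/2}$. Proposition \ref{prop:phg} gives it a Nahm pole off the line $T_pK=\{r=0\}$.

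There is at most one HYM metric whose distance from $H_0^\infty$ is bounded and tends to zero at the boundary points off this line. Indeed, in orthonormal coordinates the function
\[
\psi=r^{-1}+\sum_{j=1}^3\Re\,(1+x+iy_j)^{1/2}
\]
is harmonic and at least $1$, and it tends to $+\infty$ at the line and at infinity. Applying Lemma \ref{lem:compare} on an exhaustion of the half-space bounds the distance between two such metrics by $\varepsilon\psi$, for every $\varepsilon>0$.

It follows that the whole family of dilations converges. The pair $(D^\infty,H_0^\infty)$ is preserved by translations along $T_pK$, and by dilations combined with the above change of frame. By uniqueness, so is $H^\infty$. A constant diagonal change of frame multiplies $\ell$ by an arbitrary nonzero complex number. It changes $H_0^\infty$ by a bounded distance which tends to zero at the boundary off the line. This proves the last assertion.

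(3) Over $Y\setminus K$, the residue consists of the eigenline $L$ of $h$ and the isomorphism $f=\beta/|\beta|:L^2\to\Lambda_b^{0,1}$. This square root of $\Lambda^{0,1}_b$ is gauge invariant. If the Nahm pole extended across a point of $K$, the square root would extend over a small disc transverse to $K$. The winding number of $\beta$ around the boundary of the disc would then be even. By transversality it is $\pm1$.
\end{proof}

In the language of \cite[\S4.2]{Us}, the proof of (3) shows that the spin structure induced by the Nahm pole on $Y\setminus K$ does not extend across $K$.

\subsection{Flexibility of the boundary data}

Take $\E=X\times\C^2$. Then $L$ is a map $\varphi:Y\to\CP^1$, with $L^{-2}=\varphi^*T\CP^1$. In an affine coordinate, $\beta=W\varphi$.

We use Gromov's convex integration theorem \cite[\S2.4.3]{Gr}, \cite[Theorem 18.4.1]{EM}. A first order relation is \emph{ample} if, whenever the derivative is fixed on a hyperplane, every component of the set of allowed values of the remaining derivative has the whole space as its convex hull. The theorem says that a formal solution of an open ample relation is homotopic, through formal solutions, to a genuine solution. It also holds relative to a closed set near which the formal solution is already genuine, and with parameters.

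The relation $W\varphi\ne0$ is open and ample. Indeed, once $d\varphi$ is fixed on a hyperplane, $W\varphi$ is a complex affine function of the remaining derivative. So the allowed set is empty, all of $\C$, or $\C$ minus a point. Any pair $(\varphi,\eta)$, with $\eta$ a nowhere zero section of $\Lambda_b^{0,1}\otimes\varphi^*T\CP^1$, gives a formal solution: keep the values of $d\varphi$ on $T$ and $\bar W$, and replace its value on $W$ by $\eta$. The space of formal solutions deformation retracts onto the space of such pairs.

\begin{thm}\label{thm:links}
A link $K\subset Y$ is the transverse zero set of $\beta$ for some pair $(\E,L)$ if and only if $[K]=0$ in $H_1(Y;\mathbb Z_2)$. In particular, every link in $S^3$ is the singular set of an instanton on $\HH^4$ as in Theorem \ref{thm:knots}.
\end{thm}

\begin{proof}
A transverse zero set is Poincar\'e dual to $c_1(\Lambda_b^{0,1})-2c_1(L)$. The class $c_1(\Lambda^{0,1}_b)$ is even, because $Y$ is parallelizable. This proves necessity.

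Conversely, orient $K$ and choose $L$ so that this class is dual to $K$. Since $\dim Y=3$, we have $L\cong\varphi_0^*\mathcal O(-1)$ for some $\varphi_0:Y\to\CP^1$. After a homotopy, $\varphi_0=0$ in an affine coordinate on a tubular neighborhood of $K$. Choose a section $\eta$ of $\Lambda_b^{0,1}\otimes\varphi_0^*T\CP^1$ which vanishes transversally and exactly along $K$.

The component of $W$ normal to $K$ is nonzero, since $U$ and $JU$ cannot both be tangent to $K$. Differentiation along this component maps complex quadratic forms on the normal bundle onto complex linear forms. So there is a function $q$ on the tube, quadratic in the normal variables, with $Wq=\eta+O(\mathrm{dist}(\cdot,K)^2)$.

Let $\varphi_1=\chi q$ in the tube and $\varphi_1=\varphi_0$ outside it, where $\chi$ is a cutoff equal to $1$ near $K$. The affine coordinate identifies $\varphi_1^*T\CP^1$ with $\varphi_0^*T\CP^1$. Let $\chi'$ be another such cutoff, with sufficiently small support. Then $\eta_1=\chi'W\varphi_1+(1-\chi')\eta$ vanishes transversally along $K$ and nowhere else. Thus $(\varphi_1,\eta_1)$ is a formal solution on $Y\setminus K$ which is genuine near $K$. By the relative form of Gromov's theorem, there is a map $\varphi$ which equals $\varphi_1$ near $K$ and satisfies $W\varphi\ne0$ on $Y\setminus K$.
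\end{proof}

For the last statement, we give the set of $0$-instantons on $B\times\C^2$ the topology of uniform convergence of $xA$, and we give the moduli space the quotient topology.

\begin{cor}\label{cor:connected}
Two $\SU(2)$ $0$-instantons on $\HH^4$ with principal Nahm poles lie in the same path component of the moduli space if and only if their residues are homotopic.
\end{cor}

\begin{proof}
The homotopy class of the residue is locally constant. It is gauge invariant, because gauge transformations extend continuously over the ball.

Conversely, a residue is the same as a pair $(\varphi,\eta)$ with $|\eta|=1$, namely the positive eigenline of $h$ together with $f$. By Theorem \ref{thm:ball}, the two instantons come from maps $\varphi_0$ and $\varphi_1$. Up to homotopy, their residues are $(\varphi_i,W\varphi_i/|W\varphi_i|)$. If these are homotopic, the parametric form of Gromov's theorem gives a smooth path $\varphi_\tau$ with $W\varphi_\tau$ nowhere zero.

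Choose the metrics $k$ and $H_0$ smoothly in $\tau$. The estimate of Proposition \ref{prop:exist} is then uniform in $\tau$. By Lemma \ref{lem:interior} and uniqueness, $s_\tau$ depends continuously on $\tau$ in $C^\infty_{\rm loc}(X^\circ)$. By Step 1 in the proof of Proposition \ref{prop:phg}, both $s_\tau$ and $x\partial s_\tau$ are $O(x^{1/4})$, uniformly in $\tau$. So the instantons form a continuous path.
\end{proof}

\appendix
\stepcounter{section}
\section*{Appendix}

The results in this appendix are standard. We include short proofs of the forms that we use.

\subsection{The comparison principle}

\begin{lem}\label{lem:compare}
Let $\Omega\subset X^\circ$ be a compact domain, let $H$ be HYM on $\Omega$, and let $H_0$ be any metric. Suppose that $u$ is continuous on $\Omega$ and smooth in its interior. If $Pu\le-|\Theta(H_0)|$ and $d(H,H_0)\le u$ on $\partial\Omega$, then $d(H,H_0)\le u$ on $\Omega$.
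\end{lem}

\begin{proof}
For any metric and any nonvanishing local holomorphic section $e$, the Bochner formula gives
\[
P\log|e|^2\ge-\langle\Theta e,e\rangle/|e|^2,
\]
with equality at points where $\nabla e=0$. Choose $\phi\ge0$ with $P\phi=-1$. Suppose that $d(H,H_0)-u-\varepsilon\phi$ has a positive maximum, necessarily at an interior point $p$.

Take a vector realizing the distance at $p$. Extend it to a holomorphic section $e$ whose covariant derivative vanishes at $p$, for the metric in which the vector is shorter. For the appropriate sign, the function $\ell=\pm\log(|e|_H^2/|e|_{H_0}^2)$ satisfies $\ell\le d(H,H_0)$, with equality at $p$, and $P\ell\ge-|\Theta(H_0)|$ at $p$. So $\ell-u-\varepsilon\phi$ has a local maximum at $p$, while $P(\ell-u-\varepsilon\phi)\ge\varepsilon$ there. This is impossible. Now let $\varepsilon\to0$.
\end{proof}

\subsection{Interior estimates and exhaustion}

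In the K\"ahler case, the next lemma goes back to Bando and Siu \cite{BS}.

\begin{lem}\label{lem:interior}
On the unit ball of $\mathbb R^4$, consider a family of Hermitian structures and integrable operators $\bar\partial+a$ which is bounded in $C^\infty$, with uniformly positive metrics. Then the HYM metrics with $d(H,1)\le M$ are bounded in $C^\infty$ on the ball of radius $\frac12$.
\end{lem}

\begin{proof}
The equation has the form $PH=Q(H,\nabla H)$, with $Q$ at most quadratic in $\nabla H$. By linear elliptic theory it suffices to bound $\nabla H$. Suppose that no bound holds. Rescale about the maximum points of $(\frac34-|q|)|\nabla H(q)|$, so that the gradient has norm $1$ there and at most $2$ on larger and larger balls. In the limit we obtain a bounded nonconstant HYM metric $H$ on the trivial bundle over flat $\C^2$.

For each constant vector $v$, the function $|v|_H^2$ is bounded and subharmonic. So its averages over large balls tend to its supremum. Hence the averages of $H$ tend to a constant matrix $H_\infty\ge H$, and the averages of $|H_\infty-H|$ tend to zero. It follows that $\det H_\infty=1=\det H$. Together with $H\le H_\infty$ this gives $H=H_\infty$, a contradiction.
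\end{proof}

We use the following theorem of Donaldson \cite[Theorem 1]{Do} and, in the Hermitian case, X.~Zhang \cite{Zh}. \emph{On a compact connected Hermitian manifold with nonempty smooth boundary, every smooth metric on the restriction of a holomorphic bundle to the boundary extends to a unique smooth metric with $\Lambda F=0$.} If the boundary metric has determinant one then so does the extension, because $\log\det H$ is $P$-harmonic.

\begin{prop}\label{prop:exhaust}
Let $H_0$ be a metric on $\E|_{X^\circ}$, and let $u\ge0$ be a smooth function on $X^\circ$ with $Pu\le-|\Theta(H_0)|$. Then there is a HYM metric $H$ on $\E|_{X^\circ}$ with $d(H,H_0)\le u$.
\end{prop}

\begin{proof}
Let $H_\varepsilon$ be the HYM metric on $X_\varepsilon$ which equals $H_0$ on $Y_\varepsilon$. Lemma \ref{lem:compare} gives $d(H_\varepsilon,H_0)\le u$. By Lemma \ref{lem:interior}, a subsequence converges smoothly on compact sets as $\varepsilon\to0$.
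\end{proof}

\subsection{The Green function}

The operator $P$ is elliptic, has smooth coefficients up to $Y$, and has no term of order zero. Let $|p-q|$ denote the $\bar g$-distance. The Dirichlet Green function of $-P$ satisfies the classical estimate (see \cite{Wid,HS})
\begin{equation}\label{eq:green}
0\le\mathcal G(p,q)\le\frac C{|p-q|^2}\min\Bigl(1,\frac{x(p)x(q)}{|p-q|^2}\Bigr).
\end{equation}
Integrating over $p\in Y_\varepsilon$ gives
\begin{equation}\label{eq:greenint}
\int_{Y_\varepsilon}\mathcal G(p,q)\,dp\le C\min(\varepsilon,x(q)).
\end{equation}
The domains $X_\varepsilon$ converge smoothly to $X$, so \eqref{eq:green} holds on them with a uniform constant and with $x-\varepsilon$ in place of $x$. In particular, their Poisson kernels at a fixed interior point are uniformly bounded.

\end{document}
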